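\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\MP}{M_\text{P}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CP}{\mathbb{CP}^2}

\begin{document}

\begin{center}
{\LARGE\bf Smooth gravitational instantons with axion charge:}\\[.3cm]
{\LARGE\bf From gauge flux on $\CP$ to Weak Gravity}\\[.2cm]
{\LARGE\bf and a logarithmic action}\\[.8cm]
Claude. Autonomous unpublished manuscript\\[.8cm]
{\bf Abstract}
\end{center}
We construct smooth, asymptotically flat gravitational instantons which have a single boundary and carry axion charge. They solve the two-derivative equations of gravity, a U(1) gauge field with coupling $e$, and an axion coupled through $k\phi F\wedge F/8\pi^2$. Their topology is that of a $\CP$ glued into $\mathbb R^4$, threaded by $m$ units of flux. We prove that they exist for all couplings and fluxes, and we bound their action from both sides. For small decay constant $f$ it equals $(4\pi^2m^2/e^2)[\ln(ke^2\MP/f)+\mathcal O(1)]$. This logarithm takes the place of the exponent $\MP/f$ in the lower bound on axion potentials conjectured by Hebecker and Henkenjohann. For $f\le0.96\,ke^2\MP/4\pi^2$ the solutions obey the sharp axion Weak Gravity Conjecture, at arbitrarily weak curvature. We also count their fermion zero modes exactly. The construction requires a theory that can be placed on non-spin manifolds. The inference from the solutions to a potential is semiclassical, and the one-loop prefactor is not computed.

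\section{Introduction and overview}

\subsection{Lower bounds on axion potentials}

Quantum gravity is expected to break the shift symmetry of every axion, and one would like to know by how much. Hebecker and Henkenjohann \cite{HH} conjectured that the amplitude of the potential obeys
\begin{equation}
V_0\,\ex^{-S}\gtrsim\mu^\alpha\MP^{4-\alpha}\exp(-c\MP/f)\,, \label{conj}
\end{equation}
where $\mu$ is the cutoff of the pure axion theory and $\alpha$, $c$ are undetermined. The exponent is taken from the Weak Gravity Conjecture (WGC) \cite{AMNV}. As a gravitational source of symmetry breaking they also studied a K3 glued into flat space, possibly carrying U(1) flux. That geometry does not solve the field equations, and its relevance for axion potentials was left open.

The coefficient in the WGC has since been made precise. Arguments based on wormholes \cite{DILY,MMM,LS} indicate that there should be an instanton of some charge $n$ with
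\begin{equation}
S\le\frac{\pi\sqrt6}{4}\,\frac{|n|\MP}{f}\,. \label{wgc}
\end{equation}
The right side is the action of half a Giddings--Strominger wormhole \cite{GS}. The bound has been checked for Euclidean branes in many string compactifications \cite{ERRT}. However, the familiar solutions of the low-energy theory do not provide the required instanton. Wormholes have a second boundary, while extremal and cored instantons have a singular scalar field or metric \cite{HRR,HMTW}.

For an axion coupled to a photon, Fan, Fraser, Reece and Stout \cite{FFRS} found a further contribution to the potential from loops of magnetic monopoles. Its action depends on the monopole mass. If the monopole is as heavy as the WGC allows, their estimate grows like $f^{-1/2}$ at small $f$.

\subsection{Smooth instantons with axion charge}

We show that gravity, a photon and an axion suffice to build a regular instanton. Let the coupling be $k\phi F\wedge F/8\pi^2$ with $k>0$ and $\phi\sim\phi+2\pi$, and define
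\begin{equation}
\lambda=\frac{ke^2}{4\pi^2}\,\frac{\MP}{f}\,. \label{lambda}
\end{equation}
Here $\MP$ is the reduced Planck mass. Our main result is the following.

\medskip\noindent{\it
For every $\lambda>0$ and every flux $m\neq0$, the Euclidean field equations have a smooth solution on $X=\CP\setminus\{\text{point}\}$ which approaches flat $\mathbb R^4$ up to terms of order $r^{-4}$. Its axion charge and action are
\begin{equation}
n=\frac{km^2}{2}\,,\qquad S=\frac{2\pi^2m^2}{e^2}\,\Sigma(\lambda)\,. \label{main}
\end{equation}
The function $\Sigma$ is independent of $m$ and satisfies
\begin{equation}
\Phi(c_-\lambda)\le\Sigma(\lambda)\le\Phi(c_+\lambda)\,,\qquad
\Phi(x)=\begin{cases}1+x&\text{for }x\le2\\ 3+2\ln(x/2)&\text{for }x\ge2\end{cases}\,, \label{bounds}
\end{equation}
with $c_-=2\sqrt{\ln2}\,\exp(-3/2)\approx0.372$ and $c_+=\sqrt{11/12}\approx0.957$.}
\medskip

Thus the action grows only like $\ln(1/f)$ at small $f$. The ratio $S/n$ is independent of the flux, while the curvature tends to zero at large flux. For $\lambda\ge1.04$ this ratio lies below \eqref{wgc}, and for large $\lambda$ it does so by an arbitrarily large factor. The sharp WGC is then satisfied by solutions of the effective theory itself.

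We also show that a Weyl fermion of charge $q$ has exactly $\frac12(q^2m^2-\frac14)$ zero modes on these solutions. For fermions of unit charge, the smallest instanton therefore has no zero modes, and the next one has those of a mass term.

\subsection{Earlier constructions and limitations}

Treating $\CP$ and K3 as bubbles in flat space goes back to Hawking, Page and Pope \cite{HPP}, and defining fermions on $\CP$ by means of a gauge flux to Hawking and Pope \cite{HP}. It is also well known that topology allows an Abelian field to carry instanton number \cite{DDI}. Applications to axions and $\theta$-angles have mostly used Eguchi--Hanson space \cite{HKR,AK,CU}, whose boundary $S^3/\mathbb Z_2$ cannot be matched to $\mathbb R^4$. Abelian instantons in flat space were constructed from dyon loops in \cite{GKV}, where an extension to Einstein--Maxwell theory was announced. Extremal instantons with an additional dilaton are classified in \cite{ACG}. The Burns metric \cite{LeBrun}, which we use for comparison, is a known Einstein--Maxwell solution on $X$, but its field strength does not decay \cite{Dunajski}. To our knowledge, the solutions below and the logarithmic law for their action are new.

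The existence statement, the bounds and the zero mode count are proved in full. We do not prove \eqref{conj} in general. Our solutions need a coupling to a gauge field, and they need a theory that makes sense on the non-spin manifold $X$. Moreover, turning a saddle point into a potential involves the usual semiclassical assumptions, which we spell out in Sect.~\ref{sec:pot}.

Section~\ref{sec:sol} reduces the field equations to a minimization problem and describes its solution. We apply the result to the WGC and to axion potentials in Sect.~\ref{sec:swamp}, add fermions in Sect.~\ref{sec:ferm}, and conclude in Sect.~\ref{sec:conc}. The proofs are completed in three appendices.

\section{A fluxed $\CP$ in flat space}
\label{sec:sol}

\subsection{Action and field equations}

As for wormholes, the saddle point is real when the axion is described by its dual field strength $H$ (see \cite{Witten} for a careful account). The Euclidean action is
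\begin{equation}
S=\int_X\left(-\frac{\MP^2}{2}R*1+\frac1{2e^2}F\wedge*F+\frac1{2f^2}H\wedge*H\right)+S_\text{GH}\,,\qquad
\dd H=\frac k{8\pi^2}F\wedge F\,, \label{action}
\end{equation}
where $S_\text{GH}$ is the Gibbons--Hawking term with its flat value subtracted. Imposing the constraint on $H$ with a multiplier $\text i\phi$ and eliminating $H$ gives the usual terms $\frac12f^2\dd\phi\wedge*\dd\phi-\text ik\phi F\wedge F/8\pi^2$. A configuration with $n=\int_{\partial X}H$ is weighted by $\exp(-S+\text in\phi)$, where $\phi$ now denotes the asymptotic value of the axion. The field equations are
\begin{gather}
\MP^2R_{\mu\nu}=\frac1{e^2}\Big(F_{\mu\rho}F_\nu{}^\rho-\frac14g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}\Big)-\frac1{f^2}(*H)_\mu(*H)_\nu\,, \label{einstein}\\
\dd*H=0\,,\qquad \dd*F=-\frac{ke^2}{4\pi^2f^2}*H\wedge F\,. \label{matter}
\end{gather}

The manifold $X$ is the connected sum of $\mathbb R^4$ and $\CP$. It contains a non-contractible 2-sphere, the bolt, through which we put a flux $\int F=2\pi m$. Then $\int_XF\wedge F=4\pi^2m^2$ and $n=km^2/2$. The axion flux can therefore end smoothly in the interior. Reversing the orientation gives the anti-instanton.

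There are two standard settings in which $X$ is allowed. In a bosonic theory one has $m\in\mathbb Z$, and periodicity of $\phi$ requires $k$ to be even. If all fermions have odd charge and all bosons even charge, as in QED, one may use a spin$^c$ structure. Then $m\in\mathbb Z+\frac12$, and periodicity requires $k\in8\mathbb Z$. The classical analysis is the same in both cases.

A rough estimate suggests why a solution should exist. A bubble of size $\rho$ costs an action $\MP^2\rho^2$. Axion flux that is created at radius $L$ costs $n^2/(fL)^2$. Extending the magnetic field from $\rho$ to $L$ costs $(m^2/e^2)\ln(L/\rho)$. The sum is stationary for $\rho\sim m/(e\MP)$ and $L\sim\lambda\rho$, where it is of order $(m^2/e^2)\ln\lambda$. The region between $\rho$ and $L$ resembles the axion cloud of a monopole \cite{FP}. We now replace this estimate by an exact treatment.

\subsection{Reduction to a positive functional}

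Let $\sigma_i$ be the invariant 1-forms on the unit $S^3$, with $\dd\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclic permutations. We use a radial coordinate $s$ which runs from $0$ at infinity to $\infty$ at the bolt, and the orientation $\dd s\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. The ansatz is
\begin{gather}
g=N^2\dd s^2+a^2(\sigma_1^2+\sigma_2^2)+b^2\sigma_3^2\,,\qquad
A=m\eta\,\sigma_3\,,\qquad
H=-\frac n{2\pi^2}(1-\eta^2)\,\sigma_1\wedge\sigma_2\wedge\sigma_3\,, \label{ansatz}\\
a^2=\frac\kappa2\,\ex^{-2w}\coth\frac s2\,,\qquad b^2=\kappa p\,,\qquad N=\frac{a^2b}{2\kappa}\,,\qquad
p\equiv\frac{\ex^{2w}}{\sinh s}\,,\qquad \kappa=\frac{\nu m^2}{e^2\MP^2}\,. \label{ab}
\end{gather}
The unknowns are a constant $\nu>0$ and two functions $w(s)$, $\eta(s)$ with
\begin{equation}
w(0)=0\,,\qquad\eta(\infty)=1\,. \label{bc}
\end{equation}
The product $ab=\kappa/(2\sinh(s/2))$ has been fixed in advance. It is the mode with a negative kinetic term, and its field equation decouples from the matter fields.

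With the abbreviations
\begin{equation}
U=(1-\eta^2)^2\,,\qquad D=p\eta^2-\frac{\eta'^2}p\,,\qquad\zeta=\frac{\lambda^2}{4\nu}\,,
\end{equation}
and $U_\eta=\partial U/\partial\eta$, the field equations become (Appendix~\ref{app:red})
\begin{align}
w''&=\frac{\ex^{4w}-1}{2\sinh^2s}+\frac D{2\nu}\,, \label{eqw}\\
(\eta'/p)'&=p\eta+\frac\zeta2U_\eta\,, \label{eqeta}\\
(p'/p)^2&=1+p^2+\frac2\nu(D+\zeta U)\,. \label{constraint}
\end{align}
In addition, the angle around the bolt is $2\pi\tau$ with
\begin{equation}
\tau=2\,\ex^{2w(\infty)}\,, \label{tau}
\end{equation}
and a smooth solution needs $\tau=1$.

Equations \eqref{eqw} and \eqref{eqeta} are the Euler--Lagrange equations of
\begin{equation}
I[w,\eta,\nu]=I_F+\nu I_G+\frac{\lambda^2}{4\nu}I_H\,, \label{I}
\end{equation}
where
\begin{gather}
I_F=\int_0^\infty\Big(\frac{\eta'^2}p+p\eta^2\Big)\dd s\,,\qquad I_H=\int_0^\infty U\,\dd s\,,\\
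I_G=\ln2+\int_0^\infty\Big(2w'^2+\frac{\ex^{4w}-1-4w}{2\sinh^2s}\Big)\dd s\,.
\end{gather}
All the integrands are non-negative. The constant in $I_G$ does not affect the equations for $w$ and $\eta$. It is chosen so that, on their solutions,
\begin{equation}
\frac{\partial I}{\partial\nu}=I_G-\frac\zeta\nu I_H=\ln\tau\,. \label{virial}
\end{equation}
Minimizing over $\nu$ therefore removes the conical singularity.

\subsection{The solution and its action}
\label{sec:action}

In Appendix~\ref{app:exist} we prove that $I$ attains its minimum
\begin{equation}
\Sigma(\lambda)\equiv\min I=\min_{w,\eta}\Big(I_F+\lambda\sqrt{I_GI_H}\Big)\,. \label{Sigma}
\end{equation}
The main point is to exclude that a minimizing sequence runs to $\nu=0$. We also show there that a minimizer obeys \eqref{constraint} and \eqref{virial}, is smooth at the bolt, and has $w=\mathcal O(s^2)$ and $\eta=\mathcal O(s)$ as $s\to0$. In terms of $r^2=\kappa/s$, the metric is then flat up to $\mathcal O(r^{-4})$ and $|F|=\mathcal O(r^{-4})$.

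This fall-off makes $S_\text{GH}$ vanish. By the trace of \eqref{einstein}, the Einstein--Hilbert term equals the $H$ term in \eqref{action}. Using \eqref{terms} below and $\zeta I_H=\nu I_G$, we obtain
\begin{equation}
S=\frac{2\pi^2m^2}{e^2}\,(I_F+2\zeta I_H)=\frac{2\pi^2m^2}{e^2}\,\Sigma(\lambda)\,,
\end{equation}
which is \eqref{main}.

Any trial configuration gives an upper bound on $\Sigma$. Let $x=1-\ex^{-s}$, choose $0<x_0\le1$, and take
\begin{equation}
\ex^{2w_0}=\frac{1+\ex^{-s}}2\,,\qquad p_0=\frac1{\ex^s-1}\,,\qquad\eta_0=\min(x/x_0,1)\,. \label{trial}
\end{equation}
This is the Burns metric, with $a^2=\kappa/x$ and $b^2=a^2-\kappa$. The two terms in the integral for $I_G$ give $\frac12\ln2-\frac14$ and $\frac54-\frac32\ln2$, so that $I_G=1$. Furthermore,
\begin{align}
I_F&=\int_0^1\Big(x(\partial_x\eta_0)^2+\frac{\eta_0^2}x\Big)\dd x=1-\ln x_0\,,\\
I_H&=\int_0^{x_0}\frac{(1-x^2/x_0^2)^2}{1-x}\,\dd x\le x_0\int_0^1\frac{(1-t^2)^2}{1-t}\,\dd t=\frac{11}{12}x_0\,.
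\end{align}
The function in \eqref{bounds} can be written as
\begin{equation}
\Phi(x)=\min_{y\ge1}\Big[y+x\exp\Big(\frac{1-y}2\Big)\Big]\,. \label{Phi}
\end{equation}
Setting $y=1-\ln x_0$ therefore gives $\Sigma\le\Phi(c_+\lambda)$.

For the lower bound, Appendix~\ref{app:exist} shows that the minimizer satisfies $I_F\ge1$ and
\begin{equation}
I_F\ge\ln(4/I_H)-2\,. \label{logineq}
\end{equation}
Together with $I_G\ge\ln2$, this implies $\sqrt{I_GI_H}\ge c_-\exp[(1-I_F)/2]$. Hence $\Sigma\ge\Phi(c_-\lambda)$, which completes \eqref{bounds}.

The bolt does not shrink away as $f\to0$. Its area is $\pi\kappa$, and for all $\lambda\ge2.1$ we find (Appendix~\ref{app:size})
\begin{equation}
0.15<\nu=\frac{e^2\MP^2}{m^2}\,\kappa<4.5\,. \label{size}
\end{equation}

\subsection{Several axions and gauge fields}

Now let $\dd H_I=k_{Iab}F^a\wedge F^b/8\pi^2$, with constant positive kinetic matrices in place of $1/e^2$ and $1/f^2$. We use these matrices to define the norms $|m|$ and $|n|$ of the flux vector $m^a$ and of the charge vector $n_I=\frac12k_{Iab}m^am^b$, which we assume to be non-zero. Take $A^a=|m|\eta^a\sigma_3$ with $\eta(\infty)=m/|m|$, and replace $n(1-\eta^2)$ in \eqref{ansatz} by $n_I-\frac12|m|^2k_{Iab}\eta^a\eta^b$. The equations retain their form, with $\eta$ now a vector and
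\begin{equation}
\lambda=\frac{\MP|n|}{2\pi^2|m|^2}\,,\qquad\kappa=\frac{\nu|m|^2}{\MP^2}\,,\qquad
U=\frac{\big|\,n-\frac12|m|^2k(\eta,\eta)\big|^2}{|n|^2}\,.
\end{equation}

The existence proof uses only three properties of $U$. It is a non-negative polynomial vanishing at $\eta(\infty)$, its gradient vanishes at $\eta=0$, and $\sqrt U\ge1-K\eta^2$ for some constant $K$. The only change is that $I_F$ is multiplied by $K$ in \eqref{logineq}. The trial configuration, with $\eta$ parallel to $m$, gives the same value as before. Thus a smooth solution exists for every such flux vector, and
\begin{equation}
S\le2\pi^2|m|^2\,\Phi(c_+\lambda)\,.
\end{equation}
In particular, the U(1) which supplies the spin$^c$ structure need not be the one that couples to the axion.

\section{Weak Gravity and axion potentials}
\label{sec:swamp}

\subsection{The sharp Weak Gravity bound}

We return to a single axion. By \eqref{lambda} and \eqref{main}, the quantity constrained by the WGC is
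\begin{equation}
\frac{fS}{n\MP}=\frac{\Sigma(\lambda)}\lambda=\min_{w,\eta}\Big(\frac{I_F}\lambda+\sqrt{I_GI_H}\Big)\,.
\end{equation}
It is strictly decreasing in $\lambda$, and it is continuous because $\Sigma$ is concave. By \eqref{bounds} it runs from infinity to zero. It therefore crosses the wormhole value $\pi\sqrt6/4\approx1.924$ at a unique coupling $\lambda_c$. Comparing $1/\lambda+c_\pm$ with this value gives
\begin{equation}
0.64<\lambda_c<1.04\,.
\end{equation}
Our instantons thus satisfy \eqref{wgc} strictly whenever
\begin{equation}
f\le0.96\,\frac{ke^2}{4\pi^2}\,\MP\,.
\end{equation}
For example, at $\lambda=10^3$ one has $fS/(n\MP)<0.016$.

At fixed couplings, the same functions $w$ and $\eta$ describe all fluxes. The curvature scales as $1/m^2$, and the norms of $F$ and $H$ scale as $1/m$. Hence, for any given cutoff, higher-derivative terms are negligible at sufficiently large $m$. Like extremal black holes, the solutions form a family of arbitrarily large, weakly curved objects with a fixed ratio of action to charge. For $\lambda>\lambda_c$, such an instanton and its anti-instanton together have less action than the wormhole of the same charge.

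\subsection{The induced potential}
\label{sec:pot}

Suppose that the gravitational path integral includes $X$ and that our saddle contributes to it with a real, non-zero weight. A dilute gas of instantons and anti-instantons then gives
\begin{equation}
V(\phi)\supset-2\mathcal K\,\ex^{-S}\cos(n\phi)\,,
\end{equation}
where $\mathcal K$ is the one-loop factor. There is no baby universe, so no $\alpha$-parameter enters. We have not analyzed the fluctuation spectrum, and these suppositions are not consequences of our proof.

The exponential, on the other hand, is fixed by \eqref{bounds}. For $\lambda\ge2.1$,
\begin{equation}
(2.15\,\lambda)^{-4\pi^2m^2/e^2}\le\ex^{-S}\le(0.83\,\lambda)^{-4\pi^2m^2/e^2}\,. \label{power}
\end{equation}
It is a power of $f/\MP$. In the same variables, the exponent of \eqref{conj} is $4\pi^2c\lambda/(ke^2)$. Barring cancellations against other contributions of charge $n$, the instanton therefore replaces $c\lambda$ by $km^2\ln(2.15\,\lambda)$ in the lower bound on the potential. This comparison refers to the leading order at small $e$, with $\lambda$ and $m$ fixed.

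The best bound comes from the smallest flux for which the two-derivative theory can be trusted. If that theory has cutoff $\Lambda$, then \eqref{size} shows that we need at least $m\gtrsim e\MP/\Lambda$. Fluxes of order one are marginal when $\Lambda$ saturates the magnetic WGC, $\Lambda\sim e\MP$. For a lower cutoff the action is at least of order $(\MP/\Lambda)^2\ln\lambda$. A gain over \eqref{conj} in the absolute size of the potential thus requires $\Lambda^2\gg f\MP\ln\lambda$. The statements about $S/n$ are not subject to this restriction.

Finally, we compare with monopole loops. The estimate of \cite{FFRS} for the action per unit charge is $(4\pi^2/ke^2)\sqrt{\max(1,r_0/r_c)}$, where $r_0=ke/(8\pi^2f)$, $r_c=\pi/(e^2m_\text M)$ and $m_\text M$ is the monopole mass. For an extremal monopole, $m_\text M=2\sqrt2\pi\MP/e$, one has $r_0/r_c=\sqrt2\lambda$. At large $\lambda$ the two results read
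\begin{equation}
\frac Sn\bigg|_\text{monopole}\sim\frac{4\pi^2}{ke^2}\sqrt\lambda\,,\qquad
\frac Sn\bigg|_{\CP}=\frac{4\pi^2}{ke^2}\big(2\ln\lambda+\mathcal O(1)\big)\,.
\end{equation}
Sufficiently light monopoles can still give a smaller action. Our result, however, needs no assumption about their mass.

\section{Fermion zero modes and induced interactions}
\label{sec:ferm}

Consider massless fermions of odd charge $q$ in the spin$^c$ setting, so that $m\in\mathbb Z+\frac12$. In Appendix~\ref{app:zero} we show that the Dirac operator in the instanton background has exactly
\begin{equation}
N_0=\frac12\Big(q^2m^2-\frac14\Big) \label{zero}
\end{equation}
normalizable zero modes. They all have the same chirality, which is independent of the sign of $q$. The right side is the familiar index on $\CP$ \cite{HP}. What matters here is that it holds on our non-compact solution and that there are no additional pairs of zero modes. Each Weyl fermion thus contributes $N_0$ legs to the 't~Hooft vertex.

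Two cases are of particular interest. Both involve small fluxes, so the remarks of Sect.~\ref{sec:pot} on the cutoff apply.

First, let $m=1/2$ and let all fermions have charge $\pm1$. Then $N_0=0$, while the axion charge is $n=k/8$. In flat space, massless fermions protect the axion, because a shift of $\phi$ can be undone by a chiral rotation. This is the situation which motivated \cite{HH}. On our instanton the gauge and gravitational contributions to the chiral anomaly cancel, so that a chiral rotation cannot remove the phase $\ex^{\text in\phi}$. The potential is generated without any fermion mass insertion.\footnote{We have taken the axion to couple only to $F\wedge F$. A coupling to $\text{tr}\,R\wedge R$ would shift $n$ by a flux-independent amount. If the two couplings are in the same ratio as in the chiral anomaly, the combined symmetry survives.}

Second, let $m=3/2$ and consider a single Dirac fermion, made of Weyl fermions $\chi_\pm$ of charge $\pm1$. Each has one zero mode, so the vertex has the form
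\begin{equation}
\ex^{-S}\,\ex^{\text in\phi}\,\chi_+\chi_-+\text{h.c.}
\end{equation}
The possibility that gauge flux reduces a gravitational 't~Hooft vertex to a mass term was suggested for K3 in \cite{HH}. Here it occurs on a solution of the field equations.

\section{Conclusions}
\label{sec:conc}

We have shown that Einstein gravity with an axion and a U(1) gauge field has smooth, asymptotically flat instantons which carry axion charge. They exist for all couplings and fluxes. Their action is the minimum of a positive functional, and it grows only logarithmically as $f\to0$. Once $f$ is below about $ke^2\MP/4\pi^2$, they satisfy the sharp axion WGC in a regime where the effective theory is under parametric control. Under the usual semiclassical assumptions they generate an axion potential, even if massless fermions of unit charge are present.

Three questions remain. The fluctuation determinant is needed to fix the prefactor and to check for negative modes. Theories with neutral fermions require a spin manifold, for which $S^2\times S^2$ and K3 are natural candidates, but then the problem no longer reduces to ordinary differential equations. Finally, light saxions would modify the solution and should be included before comparing with string compactifications.

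\appendix

\section{Field equations for the ansatz}
\label{app:red}

We use the orthonormal frame $(N\dd s,\,a\sigma_1,\,a\sigma_2,\,b\sigma_3)$. For any metric of the form \eqref{ansatz} with $N=a^2b/2\kappa$, the Ricci tensor is diagonal, $R_{22}=R_{11}$, and
\begin{gather}
N^2R_{11}=\frac{a^2b^2}{\kappa^2}-\frac{b^4}{2\kappa^2}-(\ln a)''\,,\qquad
N^2R_{33}=\frac{b^4}{2\kappa^2}-(\ln b)''\,,\\
N^2\Big(R_{00}-\frac R2\Big)=[(\ln ab)']^2-[(\ln b)']^2-\frac{a^2b^2}{\kappa^2}+\frac{b^4}{4\kappa^2}\,.
\end{gather}
The choice \eqref{ab} satisfies $(\ln ab)''=a^2b^2/\kappa^2=[(\ln ab)']^2-\frac14$. Therefore
\begin{equation}
N^2R_{33}=-N^2R_{11}=\frac{p^2-(\ln p)''}2\,,\qquad
N^2\Big(R_{00}-\frac R2\Big)=\frac{1+p^2-(p'/p)^2}4\,. \label{curv}
\end{equation}

The matter fields are
\begin{gather}
F=m(\eta'\,\dd s\wedge\sigma_3+2\eta\,\sigma_1\wedge\sigma_2)\,,\qquad
*F=m\Big(p\eta\,\dd s\wedge\sigma_3+\frac{2\eta'}p\,\sigma_1\wedge\sigma_2\Big)\,,\\
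*H=\frac n{4\pi^2\kappa}(1-\eta^2)\,\dd s\,.
\end{gather}
The constraint on $\dd H$ and the equation $\dd*H=0$ hold identically. The Maxwell equation becomes \eqref{eqeta}, since $ke^2n/(16\pi^4f^2\kappa)=2\zeta$. The right side of \eqref{einstein} is diagonal, and the Einstein equations read
\begin{equation}
N^2R_{33}=-N^2R_{11}=-\frac D{2\nu}\,,\qquad N^2\Big(R_{00}-\frac R2\Big)=-\frac{D+\zeta U}{2\nu}\,.
\end{equation}
Comparison with \eqref{curv} gives \eqref{constraint} and
\begin{equation}
(\ln p)''=p^2+D/\nu\,, \label{eqp}
\end{equation}
which is the same as \eqref{eqw}. Finally, the unit $S^3$ has volume $2\pi^2$, so that
\begin{equation}
\frac1{2e^2}\int F\wedge*F=\frac{2\pi^2m^2}{e^2}\,I_F\,,\qquad
\frac1{2f^2}\int H\wedge*H=\frac{2\pi^2m^2}{e^2}\,\zeta I_H\,. \label{terms}
\end{equation}

\section{Existence and regularity}
\label{app:exist}

We first minimize $I$ under the restriction $\nu\ge\nu_0>0$ and study the minimizer at both ends. We then show that the restriction has no effect for small $\nu_0$.

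\subsection{Minimization with a lower bound on $\nu$}

Consider locally absolutely continuous functions $w$, $\eta$ with \eqref{bc} and finite $I$. The Cauchy--Schwarz inequality gives
\begin{equation}
w(s)^2\le\frac s2I_G\,,\qquad(\eta(s)-1)^2\le I_F\int_s^\infty p\,\dd t\,. \label{apriori}
\end{equation}
Moreover, $|(\eta^2)'|\le\eta'^2/p+p\eta^2$, so $\eta^2$ has a limit at $s=0$. This limit vanishes, because $p\sim1/s$ and $I_F$ is finite. Integrating the same inequality then gives $\eta^2\le I_F$, and in particular $I_F\ge1$.

For small $\nu_0$, the trial configuration \eqref{trial} with $x_0=1$ shows that the infimum is less than $I_*=1+\lambda$. Along a minimizing sequence we may thus assume
\begin{equation}
\nu_0\le\nu\le I_*/\ln2\,,\qquad I_G\le I_*/\nu_0\,,\qquad I_F\le I_*\,.
\end{equation}
On each compact subinterval of $(0,\infty)$, the functions $w$ and $\eta$ are then bounded in the Sobolev space $H^1$. We pass to a subsequence along which $\nu$ converges and, on each such interval, the functions converge uniformly and their derivatives weakly in $L^2$. The integrals over these intervals are lower semicontinuous, and their integrands are non-negative. Hence the value of $I$ at the limit does not exceed the infimum. The estimates \eqref{apriori} are uniform along the sequence, so the limit satisfies \eqref{bc} and is a minimizer.

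Compactly supported variations show that the minimizer solves \eqref{eqw} and \eqref{eqeta} and is smooth on $(0,\infty)$. Varying $\nu$ gives
\begin{equation}
I_G-\frac\zeta\nu I_H\ge0\,,\qquad\text{with equality if }\nu>\nu_0\,. \label{onesided}
\end{equation}

\subsection{Behavior at the bolt}
\label{app:bolt}

Let $\Pi=\eta'/p$. As $s\to\infty$, \eqref{apriori} implies $p=\mathcal O(\ex^{-3s/4})$ and $\eta-1=\mathcal O(\ex^{-3s/8})$. The right side of \eqref{eqeta} is then integrable, so $\Pi$ has a finite limit. Since $D=p(\eta^2-\Pi^2)$, equation \eqref{eqw} gives $w''=\mathcal O(\ex^{-3s/4})$. As $w'$ is square integrable, it decays at the same rate, and $w$ has a finite limit.

We can now verify the constraint. Equation \eqref{eqeta} implies $(D+\zeta U)'=(p'/p)D$. Together with \eqref{eqp}, this shows that
\begin{equation}
(p'/p)^2-p^2-\frac2\nu(D+\zeta U)
\end{equation}
is constant. At the bolt $p'/p\to-1$ and the other terms vanish. This proves \eqref{constraint}.

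To establish smoothness, set $z=\ex^{-s}$ and $\hat p=p/z=2\ex^{2w}/(1-z^2)$. The equations become
\begin{equation}
\partial_z\eta=-\hat p\,\Pi\,,\qquad
\partial_z\Pi=-\hat p\,\eta-\frac{\zeta U_\eta}{2z}\,,\qquad
\partial_z(z\partial_zw)=\frac{2z(\ex^{4w}-1)}{(1-z^2)^2}+\frac{\hat p}{2\nu}(\eta^2-\Pi^2)\,.
\end{equation}
Both $\eta-1$ and $z\partial_zw$ vanish at $z=0$. Hence $(\eta-1)/z$ and $\partial_zw$ are the averages over $[0,z]$ of the first and third right sides. Such averaging preserves the class $C^j$. Also, $U_\eta$ is a polynomial multiple of $\eta-1$. If $w,\eta,\Pi$ are $C^j$ up to $z=0$, they are therefore $C^{j+1}$. They are continuous, and so by induction they are smooth.

With $z=\varrho^2$ the metric is
\begin{equation}
g=\kappa\left[\frac{(1+z)\,\ex^{-2w}}{2(1-z)}\left(\frac{\dd\varrho^2}{(1-z)^2}+\sigma_1^2+\sigma_2^2\right)+\frac{2\ex^{2w}}{1-z^2}\,\varrho^2\sigma_3^2\right]. \label{nearbolt}
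\end{equation}
The Hopf fiber has length $2\pi$ with respect to $\sigma_3$, so the cone angle is $2\pi\tau$. The tensors $\varrho\,\dd\varrho$, $\varrho^2\sigma_3$ and $\dd\varrho^2+\varrho^2\sigma_3^2$ are smooth across the bolt. Thus the metric is smooth if $\tau=1$, and the bolt then has area $\pi\kappa$. The form $(1-\eta)\sigma_3$ is smooth as well. Hence $H$ is smooth, and $A$ differs by a smooth 1-form from the standard connection $m\sigma_3$ of flux $m$.

\subsection{Behavior at infinity}
\label{app:inf}

Define
\begin{equation}
P(s)=\exp\Big(-\int_s^\infty p\,\dd t\Big)\,,\qquad\xi=\eta-\Pi\,. \label{P}
\end{equation}
By \eqref{apriori}, $p=1/s+\mathcal O(s^{-1/2})$ as $s\to0$, so $P/s$ has a finite positive limit. Equation \eqref{eqeta} is equivalent to
\begin{equation}
(P\xi)'=-\frac\zeta2PU_\eta\,,\qquad(\eta/P)'=-p\xi/P\,. \label{firstorder}
\end{equation}
The product $P\xi$ has a limit at $s=0$, which must vanish since $\int p\xi^2\,\dd s\le2I_F$. We know that $\eta$ is bounded and that $U_\eta=\mathcal O(\eta)$. Using the two equations alternately gives $\xi=\mathcal O(s)$, then $\eta=\mathcal O(s|\ln s|)$, and then $\xi=\mathcal O(s^2|\ln s|)$. One more step shows that $\eta/s$ and $\xi/s^2$ have finite limits. In particular, $D=p\xi(2\eta-\xi)=\mathcal O(s^2)$.

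Next write \eqref{eqw} as $w''-2w/s^2=\mathcal R$, where $\mathcal R=\mathcal O(w^2/s^2)+\mathcal O(w)+\mathcal O(s^2)$. Then
\begin{equation}
w=Cs^2-\frac{s^2}3\int_s^1\frac{\mathcal R}t\,\dd t-\frac1{3s}\int_0^st^2\mathcal R\,\dd t\,, \label{wint}
\end{equation}
since $w(0)=0$ excludes the homogeneous solution $1/s$. Starting from $w=\mathcal O(s^{1/2})$, this formula gives $w=\mathcal O(s)$ and then $w=\mathcal O(s^2|\ln s|)$. Thus $\mathcal R=\mathcal O(s)$, and $w/s^2$ has a finite limit.

The functions $\hat w=w/s^2$, $\hat\eta=\eta/s$, $\hat\xi=\xi/s^2$ and $\hat P=P/s$ are therefore continuous at $s=0$. By \eqref{firstorder} and \eqref{wint} they satisfy
\begin{gather}
(\ln\hat P)'=p-\frac1s\,,\qquad(\hat\eta/\hat P)'=-sp\,\hat\xi/\hat P\,,\\
\hat P\hat\xi=-\frac\zeta2\int_0^1t^2\Big[\frac{\hat PU_\eta}s\Big](ts)\,\dd t\,,\qquad
\hat w'=s\int_0^1t^4\Big[\frac{\mathcal R}{s^2}\Big](ts)\,\dd t\,.
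\end{gather}
Here $p-1/s$, $sp$, $U_\eta/s$ and $\mathcal R/s^2$ are smooth functions of $s$ and the hatted variables, and $U_\eta/s$ does not involve $\hat\xi$. If all four hatted functions are $C^j$, then $\hat P$, $\hat\eta$ and $\hat w$ are $C^{j+1}$, and hence so is $\hat\xi$. They are thus smooth up to $s=0$.

With $r^2=\kappa/s$ it follows that $a/r$, $b/r$ and $g_{rr}$ equal $1+\mathcal O(r^{-4})$, with the corresponding decay of all derivatives. The Gibbons--Hawking term at radius $r$ is $\mathcal O(r^{-2})$ and vanishes in the limit.

\subsection{The cone angle}

Eliminating $D$ between \eqref{constraint} and \eqref{eqp} gives
\begin{equation}
2(\ln p)''=(p'/p)^2+p^2-1-\frac{2\zeta}\nu U\,. \label{trace}
\end{equation}
In terms of $w$ this reads
\begin{equation}
\frac\zeta\nu U=2w'^2+\frac{\ex^{4w}-1-4w}{2\sinh^2s}-2\,(w'+w\coth s)'\,.
\end{equation}
The expression $w'+w\coth s$ tends to $0$ as $s\to0$ and to $w(\infty)$ as $s\to\infty$. Integration yields $\zeta I_H/\nu=I_G-\ln2-2w(\infty)$, which is \eqref{virial}. By \eqref{onesided}, our minimizer has $\tau\ge1$, with $\tau=1$ if $\nu>\nu_0$.

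\subsection{Removing the lower bound on $\nu$}

We now compare the minimizer with the Burns metric \eqref{trial}. Let $\psi=p^{-1/2}$ and $\psi_0=p_0^{-1/2}$. Equation \eqref{trace} and a direct calculation give, respectively,
\begin{equation}
\psi''\ge\frac14(\psi-\psi^{-3})\,,\qquad\psi_0''=\frac14(\psi_0-\psi_0^{-3})\,.
\end{equation}
The ratio $h=\psi/\psi_0$ therefore obeys
\begin{equation}
(\psi_0^2h')'\ge\frac{h-h^{-3}}{4\psi_0^2}\,.
\end{equation}
It tends to $1$ as $s\to0$ and to $\tau^{-1/2}\le1$ as $s\to\infty$. If it exceeded $1$ anywhere, it would have an interior maximum at which the left side is non-positive and the right side positive. Hence $h\le1$, that is,
\begin{equation}
p\ge\frac1{\ex^s-1}\,.
\end{equation}

For any $\epsilon>0$ we use $\eta^2\ge1-\sqrt U$, the bound $p_0\le1/s$ and the Cauchy--Schwarz inequality to obtain
\begin{equation}
I_F\ge\int_\epsilon^\infty p_0\,(1-\sqrt U)\,\dd s\ge-\ln(1-\ex^{-\epsilon})-\sqrt{I_H/\epsilon}\ge\ln(1/\epsilon)-\sqrt{I_H/\epsilon}\,.
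\end{equation}
The choice $\epsilon=I_H/4$ proves \eqref{logineq}.

Since $I_F\le I_*$, it follows that $I_H\ge4\exp(-2-I_*)$. Since also $\lambda^2I_H/4\nu\le I_*$, we conclude that
\begin{equation}
\nu\ge\nu_1\equiv\frac{\lambda^2}{I_*}\exp(-2-I_*)\,.
\end{equation}
This number does not depend on $\nu_0$. For all sufficiently small $\nu_0<\nu_1$, the restricted minimizers therefore lie in the same range $\nu\ge\nu_1$. They all have the same value of $I$, which is thus the unrestricted minimum. In particular $\tau=1$, and by Appendices~\ref{app:bolt} and \ref{app:inf} the solution is smooth and asymptotically flat.

\subsection{The size of the bolt}
\label{app:size}

At the minimum, let $Y=\lambda\sqrt{I_GI_H}=2\nu I_G$. For $\lambda\ge2.1$, equations \eqref{logineq} and \eqref{bounds} give
\begin{equation}
Y+\ln\frac{4\lambda^2I_G}{Y^2}-2\le\Sigma\le3+\ln\frac{11\lambda^2}{48}\,,
\end{equation}
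and so $Y-2\ln Y+\ln I_G<2.15$. On the one hand, this implies
\begin{equation}
\nu=\frac Y{2I_G}>\frac{\exp(Y-2.15)}{2Y}\ge\frac12\exp(-1.15)>0.15\,.
\end{equation}
On the other hand, $I_G\ge\ln2$ implies $Y<6.2$ and hence $\nu<4.5$. This proves \eqref{size}.

\section{Counting the zero modes}
\label{app:zero}

We use the conformal invariance of the massless Dirac equation, as in \cite{HPP}. With $P$ from \eqref{P}, define
\begin{equation}
\hat g=\frac P{a^2}\,g\,,\qquad\hat\omega=\frac12\dd(P\sigma_3)=P\Big(\frac p2\,\dd s\wedge\sigma_3+\sigma_1\wedge\sigma_2\Big)\,.
\end{equation}
The function $P$ is smooth and positive at the bolt. Near $s=0$ we set $s=y^2$ and find
\begin{equation}
\hat g=\hat P\left[\frac{s^2}{4\sinh^2(s/2)}\,\dd y^2+y^2(\sigma_1^2+\sigma_2^2)+\frac{b^2}{a^2}\,y^2\sigma_3^2\right],\qquad A=m\hat\eta\,y^2\sigma_3\,.
\end{equation}
By Appendix~\ref{app:inf}, the bracket differs from the flat metric by smooth multiples of $(y\,\dd y)^2$ and $(y^2\sigma_3)^2$. Thus $\hat g$, $\hat\omega$ and $A$ extend smoothly over the missing point of $\CP$.

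Let $\dd\ell=a^2\dd s/2\kappa$. The forms $\dd\ell+\text i\sigma_3$ and $\sigma_1+\text i\sigma_2$ are the standard $(1,0)$-forms on $\mathbb C^2\setminus\{0\}$ with radius $\ex^\ell$. The ratios $\ex^\ell/y$ and $\ex^{-\ell}/\varrho$ are smooth and positive at the respective ends. We thus obtain the standard complex structure of $\CP$, with the bolt as the line at infinity. The closed form $\hat\omega$ is the K\"ahler form of $\hat g$, and $F$ is of type $(1,1)$.

On a compact K\"ahler manifold, the spin$^c$ Dirac operator with a connection of $(1,1)$ curvature is $\sqrt2(\bar\partial+\bar\partial^*)$, acting on $(0,*)$-forms with values in a holomorphic line bundle $L$. Its kernel is $\bigoplus_iH^i(L)$, and the chirality is the parity of $i$ \cite{Hitchin,Friedrich}. In our case $L=\mathcal O(d)$ with $d=qm-\frac32$. On $\CP$ one has $H^1(\mathcal O(d))=0$ and
\begin{equation}
\dim H^0(\mathcal O(d))+\dim H^2(\mathcal O(d))=\frac{(d+1)(d+2)}2=\frac12\Big(q^2m^2-\frac14\Big)\,.
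\end{equation}

It remains to return to $X$. Write $g=\Omega^2\hat g$, so that $\Omega\sim y^{-2}$ near the added point. Zero modes are related by $\chi=\Omega^{-3/2}\hat\chi$, and
\begin{equation}
\int|\chi|^2\,\dd\text{vol}_g=\int\Omega\,|\hat\chi|^2\,\dd\text{vol}_{\hat g}\,.
\end{equation}
The right side is finite for every smooth $\hat\chi$. Conversely, a normalizable $\chi$ gives a square-integrable $\hat\chi$ which solves the Dirac equation away from one point. A function that cuts out a ball of radius $\epsilon$ around this point can be chosen with a gradient of $L^2$ norm $\mathcal O(\epsilon)$. Hence $\hat\chi$ is a weak solution on all of $\CP$, and it is smooth by elliptic regularity. The two spaces of zero modes are isomorphic, which proves \eqref{zero}.

\end{document}
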